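\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eexample}{\hfill $\triangle$}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title[An explicit cover for every pseudo-codeword]
      {An explicit cover for every pseudo-codeword \\ of an LDPC code}
\author{Claude}
\date{Autonomous unpublished manuscript}

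\begin{abstract}
  Iterative decoders for low-density parity-check codes can be misled
  by codewords on finite covers of the Tanner graph. Koetter, Li,
  Vontobel and Walker proved that the resulting unscaled
  pseudo-codewords are the integer points of the fundamental cone that
  are codewords modulo~2. They build the required cover by a greedy
  algorithm. We replace the algorithm by a formula, which assigns to
  each edge of the Tanner graph a cyclic shift by a partial sum. Its
  correctness comes down to the fact that $0,1,\dots,2m-1$ meet each
  residue class modulo $m$ twice. The same idea gives short proofs of
  their path-lifting theorem and of their descriptions of
  pseudo-codewords by edge zeta functions.
\end{abstract}

\maketitle

\section{Introduction and Background}

Low-density parity-check (LDPC) codes owe their practical success to
decoders that pass messages along the edges of a graph, the Tanner
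graph of a parity-check matrix $H$. Such a decoder sees only a small
part of the graph at a time, and a small part of a graph looks the
same as a small part of any of its covers. Codewords on covers can
therefore mislead it. Counting the ones of such a codeword above each
coordinate gives an integer vector, called an {\em unscaled
pseudo-codeword}. These vectors also govern linear programming
decoding \cite{FWK,VK}.

Although there are infinitely many covers, finitely many conditions
describe the pseudo-codewords. The main theorem of Koetter, Li,
Vontobel and Walker \cite[Theorem~4.4]{KLVW} says that they are the
integer points of the {\em fundamental cone} of $H$ whose reductions
modulo~2 are codewords. The substance of the theorem is the existence
of a cover realizing a given point. In \cite[Theorem~3.3]{KLVW} this
cover is grown along greedily chosen paths. The algorithm maintains a
list at each node, a case analysis shows that a family of inequalities
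survives every step, and a final stage supplies the missing edges.

In this paper we write the cover down directly, in formula
\eqref{eq:shift}. Suppose that a check involves four bits, which are to
carry $2,3,1,2$ ones respectively. List the bits in order, with these
multiplicities, and break the list into two equal rows:
$$
\begin{array}{cccc}
x_1&x_1&x_2&x_2\\
x_2&x_3&x_4&x_4
\end{array}
$$
Each column is served by one copy of the check, which thus sees two
ones. The parity condition says that the list can be halved. The cone
inequalities say that no bit is listed more often than a row is long,
so that no column contains the same bit twice. The resulting proof
needs no induction, invariant or completion stage, and it uses no
outside result.

The argument is related to earlier work in the following ways.

\begin{itemize}
\item The arrangement in two rows is McNaughton's wrap-around rule
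  \cite{McN} for scheduling jobs on two machines. The condition at a
  single check is Hakimi's criterion \cite{Hakimi} for the degree
  sequence of a loopless multigraph. That criterion is usually proved
  by induction, and the two-row arrangement is a folklore alternative.
  We claim no novelty for this device. Our contribution is to turn it
  into a formula for the whole cover.

\item The idea of assembling a cover one check at a time is present in
  the work of Vontobel and Koetter \cite{VK}; compare \cite{FWK}. Their
  description of the normalized pseudo-codewords realizes some
  multiple of a given integer point of the cone, whereas the theorem
  asks for the point itself. Skachek \cite{Skachek} also reduces to a
  single check in his ternary analogue, and then runs an algorithm
  that keeps track of critical inequalities.

\item Our covers share with those of \cite{KLVW} their degree and the
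  property that every check sees either two ones or none. The easy
  direction of the theorem is the same count as in \cite{KLVW}, stated
  more briefly.
\end{itemize}

Later work has studied the smallest degree of a realizing cover
\cite{Axvig} and the generating function of the pseudo-codewords
\cite{KM}. The more recent papers \cite{Kos,KMMY} quote the theorem
from \cite{KLVW}, and we know of no earlier proof of it by a closed
formula.

Section~\ref{sec:codes} fixes the terminology. The cover is constructed
in Section~\ref{sec:liftings}, and the main theorem is proved in
Section~\ref{sec:cone}. Its entire proof consists of
Lemma~\ref{lem:perm}, Theorem~\ref{thm:cover} and the two paragraphs
following Theorem~\ref{thm:main}. The last two sections are
applications: they recover the zeta function characterizations of
\cite{KLVW}, for cycle codes in Section~\ref{sec:cycle} and for
arbitrary codes in Section~\ref{sec:general}.

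\section{Parity-Check Codes and Their Covers}\label{sec:codes}

Throughout, $H=(h_{ji})$ is an $r\times n$ matrix of zeros and ones,
not necessarily sparse, and
$C=\{\vc\in\F_2^n \mid H\vc^\tr=\vzero\}$ is its code. We write
$I_j=\{i\mid h_{ji}=1\}$ for the support of row $j$, and we put
$\N_0=\{0,1,2,\dots\}$ and $[M]=\{0,\dots,M-1\}$.

\begin{definition}
  The {\em Tanner graph} $T$ of $H$ has {\em bit nodes}
  $x_1,\dots,x_n$, {\em check nodes} $f_1,\dots,f_r$, and an edge
  $\{x_i,f_j\}$ for each $j$ and each $i\in I_j$. For $M\ge1$, an {\em
  $M$-cover} of $T$ is a graph $\tT$ with an $M$-to-one graph
  homomorphism onto $T$ that maps the neighbors of each vertex
  bijectively to the neighbors of its image.
\end{definition}

We label the vertices above $x_i$ by $x_{(i,k)}$ and those above $f_j$
by $f_{(j,l)}$, with $k,l\in[M]$, and again call them bit nodes and
check nodes. Given an assignment of zeros and ones to the bit nodes of
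$\tT$, we call a bit node {\em lit} if it carries a one.

\begin{definition}
  Such an assignment is a {\em codeword on $\tT$} if every check node
  of $\tT$ has an even number of lit neighbors. A vector
  $\vp=(p_1,\dots,p_n)$ is an {\em unscaled pseudo-codeword} of $H$ if
  some codeword on some $M$-cover of $T$ has exactly $p_i$ lit nodes
  above $x_i$ for every $i$.
\end{definition}

\begin{example}\label{ex:code}
  We borrow the running example of \cite{KLVW}, in which $n=7$ and the
  supports $I_1,\dots,I_6$ are
  $$
  \{1,2\},\quad\{2,3,4\},\quad\{1,3\},\quad
  \{4,5,7\},\quad\{5,6\},\quad\{6,7\}.
  $$
  Every codeword has $c_4=0$, so $(1,1,1,2,1,1,1)$ is not a sum of
  codewords. We will realize it on a 2-cover in
  Example~\ref{ex:cover}. \eexample
\end{example}

\section{Liftings}\label{sec:liftings}

Covers are specified by permutations in the standard way.

\begin{lemma}\label{lem:perm}
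  For each $j$ and each $i\in I_j$, let $\sigma_{ji}$ be a permutation
  of $[M]$. Joining $x_{(i,k)}$ to $f_{(j,\sigma_{ji}(k))}$ for all
  such $j,i$ and all $k\in[M]$ gives an $M$-cover of $T$, and every
  $M$-cover has this form.
\end{lemma}

\begin{proof}
  The condition on neighbors says exactly that the edges above each
  edge $\{x_i,f_j\}$ form a perfect matching between the vertices
  above $x_i$ and those above $f_j$.
\end{proof}

\begin{definition}\label{def:balanced}
  For $\vp\in\N_0^n$ and $1\le j\le r$, put
  $m_j=\frac12\sum_{i\in I_j}p_i$. We say that $\vp$ is {\em balanced}
  if, for every $j$,
  \begin{equation}\label{eq:balanced}
    m_j\in\Z \qquad\text{and}\qquad p_i\le m_j\ \text{ for all } i\in I_j.
  \end{equation}
\end{definition}

\begin{theorem}\label{thm:cover}
  Let $\vp$ be balanced, and let $M$ be a positive integer that is at
  least every $p_i$ and every $m_j$. For $i\in I_j$ and $k\in[M]$, set
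  \begin{equation}\label{eq:shift}
    s_{ji}=\sum_{i'\in I_j,\ i'<i}p_{i'},
    \qquad
    \sigma_{ji}(k)=
    \begin{cases}
      (s_{ji}+k)\bmod m_j & \text{if } k<m_j,\\
      k & \text{if } k\ge m_j.
    \end{cases}
  \end{equation}
  Then the $\sigma_{ji}$ define an $M$-cover of $T$. If we light
  $x_{(i,k)}$ exactly when $k<p_i$, then $f_{(j,l)}$ has two lit
  neighbors for $l<m_j$ and none for $l\ge m_j$.
\end{theorem}

\begin{proof}
  Each $\sigma_{ji}$ rotates $[m_j]$ and fixes the rest of $[M]$, so
  it is a permutation (the identity if $m_j=0$). Fix $j$, and give
  each lit node $x_{(i,k)}$ with $i\in I_j$ the number $s_{ji}+k$. By
  the definition of $s_{ji}$, these numbers are $0,1,\dots,2m_j-1$,
  each used once. Since $k<p_i\le m_j$, the node numbered $t$ is
  joined to $f_{(j,\,t\bmod m_j)}$. Hence the lit neighbors of
  $f_{(j,l)}$ are the nodes numbered $l$ and $l+m_j$ if $l<m_j$, and
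  there are none otherwise.
\end{proof}

\begin{example}\label{ex:cover}
  For $\vp=(1,1,1,2,1,1,1)$ in Example~\ref{ex:code} we have
  $(m_1,\dots,m_6)=(1,2,1,2,1,1)$, so we may take $M=2$. Formula
  \eqref{eq:shift} makes $\sigma_{23}$ and $\sigma_{47}$ transpositions
  and every other $\sigma_{ji}$ the identity. For instance, the lit
  neighbors of $f_{(2,0)}$ are $x_{(2,0)}$ and $x_{(4,0)}$, and those
  of $f_{(2,1)}$ are $x_{(3,0)}$ and $x_{(4,1)}$. \eexample
\end{example}

We will not need the path-lifting theorem \cite[Theorem~3.3]{KLVW},
but it can be read off from the same cover. Its hypotheses say that the
multiplicities attached to the bit nodes form a balanced vector. A path
is {\em backtrackless} if its consecutive edges are distinct.

\begin{corollary}
  If $\vp$ is balanced, then some finite cover of $T$ carries a family
  of backtrackless paths, with endpoints at bit nodes, such that:
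  \begin{enumerate}
  \item no check node and no edge is used more than once;
  \item at each bit node, either every edge is used or none is;
  \item exactly $p_i$ of the edges above each edge $\{x_i,f_j\}$ are
    used.
  \end{enumerate}
\end{corollary}

\begin{proof}
  In the cover of Theorem~\ref{thm:cover}, take for each $j$ and each
  $l<m_j$ the two-edge path through $f_{(j,l)}$ that joins its two lit
  neighbors. These paths pass through distinct check nodes, and they
  use precisely the edges with a lit end, once each.
\end{proof}

\section{The Fundamental Cone}\label{sec:cone}

\begin{definition}
  The {\em fundamental cone} $\cK(H)$ consists of the vectors
  $(\nu_1,\dots,\nu_n)\in\R^n$ with nonnegative entries that satisfy
  \begin{equation}\label{eq:cone}
    \sum_{i'\ne i}h_{ji'}\nu_{i'}\ge h_{ji}\nu_i
    \qquad\text{for all $i$ and $j$.}
  \end{equation}
\end{definition}

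We can now prove the main theorem of \cite{KLVW}.

\begin{theorem}\label{thm:main}
  For any $\vp\in\Z^n$, the following are equivalent:
  \begin{enumerate}
  \item $\vp$ is an unscaled pseudo-codeword of $H$.
  \item $\vp\in\cK(H)$ and $H\vp^\tr\equiv\vzero\pmod 2$.
  \item $\vp$ lies in $\N_0^n$ and is balanced.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Each condition requires $\vp\in\N_0^n$, so assume this. Condition
  (3) merely restates (2). Indeed, the $j$th entry of $H\vp^\tr$ is
  $2m_j$, and \eqref{eq:cone} reads $2m_j-p_i\ge p_i$ for $i\in I_j$
  and is automatic for $i\notin I_j$. Theorem~\ref{thm:cover} shows
  that (3) implies (1).

  Now assume (1), take a codeword on a cover realizing $\vp$, and fix
  $j$. By Lemma~\ref{lem:perm}, exactly $\sum_{i\in I_j}p_i=2m_j$
  edges join lit nodes to check nodes above $f_j$. Each of these check
  nodes meets an even number of them, so $m_j\in\Z$. For $i\in I_j$,
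  the lit nodes above $x_i$ are joined to $p_i$ distinct check nodes
  above $f_j$. Each of those meets at least one such edge, and hence
  at least two. Thus $2p_i\le 2m_j$, and (3) holds.
\end{proof}

\section{Cycle Codes}\label{sec:cycle}

The pairing of $t$ with $t+m$ also determines which monomials occur in
an edge zeta function. In this section $G=(V,E)$ is a finite graph
without loops, in which parallel edges are allowed.

\begin{definition}[\cite{Hashimoto,ST}]
  A {\em cycle} in $G$ is a closed walk
  $\Gamma=(v_0,e_1,v_1,\dots,e_k,v_k)$ with $v_k=v_0$ and $k\ge1$. We
  call it {\em reduced} (backtrackless and tailless) if
  $e_t\ne e_{t+1}$ for all $t$, with indices read modulo $k$. It is
  {\em primitive} if it is not a repetition of a shorter cycle. With
  one variable $u_e$ for each edge, the {\em edge zeta function} of
  $G$ is the power series
  $$
  \zeta_G=\prod_{[\Gamma]}\bigl(1-u_{e_1}\cdots u_{e_k}\bigr)^{-1},
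  $$
  where $[\Gamma]$ runs over the primitive reduced cycles up to a
  change of starting point.
\end{definition}

A {\em family} of cycles is finite, may be empty, and may contain
repetitions.

\begin{theorem}\label{thm:zeta}
  For $(q_e)\in\N_0^E$, the following are equivalent:
  \begin{enumerate}
  \item $\prod_e u_e^{q_e}$ has nonzero coefficient in $\zeta_G$.
  \item Some family of reduced cycles traverses each edge $e$ exactly
    $q_e$ times in total.
  \item For every vertex $v$, the number $m_v=\frac12\sum_{e\ni v}q_e$
    is an integer, and $q_e\le m_v$ for all $e\ni v$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Expand each factor of $\zeta_G$ as a geometric series. No
  cancellation occurs in the product, and every reduced cycle is a
  power of a primitive reduced cycle. So (1) and (2) are equivalent.

  Assume (2). Each passage of a cycle through $v$ uses two distinct
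  edges at $v$. Hence $m_v$ is the number of passages, and no edge at
  $v$ is used more than $m_v$ times. This is (3).

  Assume (3), and take $q_e$ copies of each edge $e$. At each vertex
  $v$, number the copies incident to $v$ by $0,\dots,2m_v-1$, with the
  copies of each edge numbered consecutively. For $0\le t<m_v$, link
  copy $t$ to copy $t+m_v$ at $v$. Since $q_e\le m_v$, linked copies
  belong to different edges. Every copy has exactly one link at each
  of its two ends, so the copies fall into closed chains. These chains
  trace the reduced cycles required in (2).
\end{proof}

If every bit node of $T$ has degree two, then $C$ is called a {\em
cycle code}. Its {\em normal graph} $N$ has the check nodes as
vertices and, for each $i$, an edge with variable $u_i$ joining the two
neighbors of $x_i$. We recover the characterization of
\cite{KLVW04} and \cite[Theorem~5.9]{KLVW}.

\begin{corollary}
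  For a cycle code, $\vp\in\N_0^n$ is an unscaled pseudo-codeword if
  and only if $u_1^{p_1}\cdots u_n^{p_n}$ has nonzero coefficient in
  $\zeta_N$. Equivalently, some family of reduced cycles in $N$
  traverses the $i$th edge exactly $p_i$ times for each $i$.
\end{corollary}

\begin{proof}
  The edges of $N$ at $f_j$ are indexed by $I_j$, so condition (3) of
  Theorem~\ref{thm:zeta} is \eqref{eq:balanced}. Apply
  Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
  The preprint version of \cite[Theorem~5.9]{KLVW} speaks of a single
  cycle, but a family is needed. In Example~\ref{ex:code}, the codeword
  $(1,1,1,0,1,1,1)$ is supported on two vertex-disjoint triangles of
  $N$.
\end{remark}

\section{The General Case}\label{sec:general}

Let $H$ be arbitrary again. Following \cite{KLVW}, form a graph $\hT$
from $T$ by duplicating check nodes so that each bit node $x_i$ has
even degree $d_i$. Duplicating all of them always achieves this. Let
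$u_{(i,1)},\dots,u_{(i,d_i)}$ be the variables of the edges of $\hT$ at
$x_i$. The next theorem contains the descriptions of pseudo-codewords
in \cite[Theorems~6.3 and~6.4]{KLVW}.

\begin{theorem}
  For $\vp\in\N_0^n$, the following are equivalent:
  \begin{enumerate}
  \item $\vp$ is an unscaled pseudo-codeword of $H$.
  \item Some family of reduced cycles in $\hT$ traverses every edge at
    $x_i$ exactly $p_i$ times, for each $i$.
  \item $\prod_{i=1}^n\prod_{t=1}^{d_i}u_{(i,t)}^{p_i}$ has nonzero
    coefficient in $\zeta_{\hT}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm:zeta} to $\hT$, with $q_e=p_i$ for the edges
  $e$ at $x_i$. Its condition (3) always holds at a bit node $x_i$,
  because $d_ip_i/2$ is an integer and is at least $p_i$ whenever
  $x_i$ has an edge. At $f_j$, or at a duplicate of $f_j$, that
  condition is \eqref{eq:balanced}. So statements (2) and (3) above
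  each hold exactly when $\vp$ is balanced, which by
  Theorem~\ref{thm:main} is statement (1).
\end{proof}

\end{document}
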